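\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\eproof}{\hfill\rule{2.2mm}{3.0mm}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Div}{\mathrm{Div}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Rigid pairs and completion of codes]{Factorizations of Cyclic Groups and Completion of Codes: Rigid Pairs and the Limits of Lam's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every factorization $L\oplus R=\Z_n$ gives rise to a code $\{a^n\}\cup a^Lba^R$. Lam proved in 1997 that this code lies in a finite maximal code when the factorization is of Haj\'os type. We show that his theorem does not extend to all factorizations. There is a counterexample for $n=72$, the smallest possible order, and for every multiple of $72$.

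The proof rests on a new necessary condition for finite completion. If the code has a finite completion and $L+R+n\N$ misses some nonnegative integer, then one factor can be shifted, with rational weights, so that only the missed integers are affected. The classical conditions depend on exponents modulo $n$, whereas this one depends on their actual values.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\mathcal A$ be a finite alphabet containing the letters $a$ and $b$. A set $X$ of nonempty words is a \emph{code} if no word splits in two different ways into words of $X$. It is \emph{maximal} if no larger set of words over $\mathcal A$ is a code. A \emph{finite completion} of a code is a finite maximal code containing it. Every finite code lies in a rational maximal code \cite{ER}, but Restivo \cite{Restivo} found that $\{a^5,ba^2,ab,b\}$ has no finite completion. The book \cite{BPR} covers the general theory.

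\smallskip

Restivo's example is explained by the arithmetic of cyclic groups. A pair $(L,R)$ of subsets of $\{0,1,\ldots,n-1\}$ is a \emph{factorization} of $\Z_n$, written $L\oplus R=\Z_n$, if the sums $l+r$ with $l\in L$ and $r\in R$ meet each residue class modulo $n$ exactly once. Restivo, Salemi and Sportelli \cite{RSS} proved the following.
\begin{center}
\emph{If a finite maximal code contains $a^n$ and $b$, then the exponents $i$ of its words\\ $a^ib^k$ and $j$ of its words $b^ka^j$, $k\ge1$, give a factorization of $\Z_n$.}
\end{center}
The later refinements in \cite{Cordero, DF22, ZS} also constrain exponents modulo $n$.

\smallskip

Conversely, each factorization produces a code
\begin{equation}\label{Y}
Y(L,R):=\{a^n\}\cup\{a^lba^r:\ l\in L,\ r\in R\},
\end{equation}
to which these conditions raise no objection. It is a \emph{complete bayonet code} in the sense of \cite{Cordero}: besides $a^n$, it consists of $n$ words $a^iba^j$ with $i,j<n$. A factorization is of \emph{Haj\'os type} if $n=1$, or if one factor is periodic with a proper divisor $d$ of $n$ as period and the pair reduced modulo $d$ is again of Haj\'os type. Lam \cite{Lam} proved:
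\begin{center}
\emph{If $(L,R)$ is of Haj\'os type, then $Y(L,R)$ has a finite completion.}
\end{center}
This covers every factorization with $n<72$ \cite{Sands57}. De Felice \cite{DF22} decided which bayonet codes containing $a^n$ can be completed when $n$ is a product of at most two primes. Cordero \cite{Cordero} showed that all complete bayonet codes can be completed when $n$ is a product of at most three primes or has the form $p^kq$. These results leave the following question.

\medskip

\noindent\textbf{Problem 1.} \emph{Does $Y(L,R)$ have a finite completion for every factorization $L\oplus R=\Z_n$? More generally, does every complete bayonet code have one?}

\medskip

Sch\"utzenberger's factorization conjecture predicts a negative answer \cite{DF96, Cordero}. As far as we know, no complete bayonet code has been shown unconditionally to have no finite completion. Our proof does not use that conjecture.

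\smallskip

The basic factorizations that are not of Haj\'os type were built by de Bruijn \cite{deBruijn} and Szab\'o \cite{Szabo}. They start from a standard pair and translate periodic parts of one factor. Dai \cite{Dai} recently used division sets to prove that this procedure yields every factorization of $\Z_{(pqr)^2}$ into two generating sets of equal size that contain $0$. In this paper we show that a linear form of the same moves governs Problem 1.

\subsection{Main results}

For a finite set $C\subseteq\N=\{0,1,2,\ldots\}$, write $C(t)=\sum_{c\in C}t^c$. A polynomial is \emph{supported on} $C$ if it is a linear combination of the $t^c$ with $c\in C$. The \emph{holes} of a factorization are the elements of
\[
H=H(L,R):=\{l+r-n:\ l\in L,\ r\in R,\ l+r\ge n\}.
\]
They are exactly the nonnegative integers outside $L+R+n\N$, so
\begin{equation}\label{holes}
L(t)R(t)=(1-t^n)\Big(\frac1{1-t}-H(t)\Big).
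\end{equation}

\begin{defi}\label{rigid}
Let $L\oplus R=\Z_n$.
\begin{itemize}
\item[(I)] A \emph{shift of $R$} is a nonzero $Z\in\Q[t]$ such that $Z(t)L(t)/(1-t^n)$ is a polynomial supported on $H$.
\item[(II)] A \emph{shift of $L$} is a nonzero $Z\in\Q[t]$ such that $Z(t)R(t)/(1-t^n)$ is a polynomial supported on $H$.
\item[(III)] The pair $(L,R)$ is \emph{rigid} if $H\ne\emptyset$ and neither factor has a shift.
\end{itemize}
\end{defi}

For instance, suppose that moving a periodic part of $R$ gives another complement $R'$ of $L$ and creates no new hole. Then $R'(t)-R(t)$ is a shift of $R$, by \eqref{holes}. Rigidity excludes all such moves, even with rational weights.

\begin{theo}\label{main-1}
If $(L,R)$ is rigid, then $Y(L,R)$ has no finite completion over any alphabet.
\end{theo}

\begin{theo}\label{main-2}
The sets
\begin{equation}\label{example}
\begin{aligned}
L&=\{0,8,10,18,26,64\},\\
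R&=\{0,1,5,6,12,25,29,36,42,48,49,53\}
\end{aligned}
\end{equation}
form a factorization of $\Z_{72}$ for which $Y(L,R)$ has no finite completion. A factorization of $\Z_n$ with this property exists whenever $72\mid n$, and none exists when $n<72$.
\end{theo}

Theorem \ref{main-2} answers both parts of Problem 1 in the negative. The factorization itself is not new. Up to a translation of $L$, it is a well-known example of de Bruijn's type, familiar from the study of Vuza's rhythmic canons \cite{Vuza}. The translation is essential to our argument, because the usual representative $\{0,8,16,18,26,34\}$ does not form a rigid pair with $R$.

\smallskip

We do not treat the orders $n>72$ that are not multiples of $72$. Nor do we decide the weaker question in \cite{Cordero}, which asks only that a complete bayonet code be realized modulo $n$, with an arbitrary word in place of $b$.

\subsection{Approach and key ideas}

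Two of our devices have analogues in \cite{Dai}, although we use none of its theorems. One is the movement of periodic parts of a factor \cite[Lemma 3.1]{Dai}, which Definition \ref{rigid} linearizes. The other is the principle that an exact factorization has no room for additional elements \cite[Lemma 3.2]{Dai}. For codes, this principle determines any completion of $Y(L,R)$ on the words that contain no factor $ba^mb$ with $m\in H$ (Lemma \ref{no-room}).

\smallskip

We set all other words equal to zero and study Reutenauer's factorization (Theorem \ref{reutenauer}) in the resulting algebra. After removing a cyclotomic factor on each side, we obtain an identity
\[
a-1+\lambda(a)\,b\,\rho(a)=P\,(a+b-1)\,S,
\]
where $\lambda$ divides $L(t)$ and $\rho$ divides $R(t)$. For a rigid pair, these polynomials satisfy two conditions.
\begin{itemize}
\item[(C1)] No nonzero multiple of $\lambda$ is supported on $H$.
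\item[(C2)] No nonzero multiple of $\rho$ is supported on $H$.
\end{itemize}

The central step is to prove that $S$ is a \emph{unit} of the quotient algebra. Condition (C1) forces the terms of $S$ with the most letters $b$ to end in $\rho(a)$. Condition (C2) then prevents them from cancelling in the product $SS^{-1}$.

The series identity in Section \ref{section5} is modelled on C\'esari's weak factorization \cite{Cesari}. Terms of highest degree in $b$ were compared in a similar way by De Felice \cite{DF93}.

\subsection{Contents}

Section \ref{section2} recalls the theorems of Sands and Reutenauer, introduces the quotient algebra, and states Proposition \ref{three}. Section \ref{section3} deduces Theorems \ref{main-1} and \ref{main-2} from that proposition. Its three parts are proved in Sections \ref{section4}, \ref{section5} and \ref{section6}.

\section{Preliminaries}\label{section2}

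Let $\Phi_s$ be the $s$-th cyclotomic polynomial. The \emph{division set} of $C\subseteq\Z_n$ is
\[
\Div(C):=\{\gcd(c-c',n):\ c,c'\in C\}.
\]
We need two published results. The first is due to Sands \cite[Theorem 3]{Sands79}.

\begin{theo}\label{sands}
Sets $L,R\subseteq\Z_n$ satisfy $L\oplus R=\Z_n$ if and only if $|L||R|=n$ and $\Div(L)\cap\Div(R)=\{n\}$.
\end{theo}

The second is due to Reutenauer \cite{Reutenauer}. Here $1$ is the empty word, and $\Z\langle\mathcal A\rangle$ is the ring of polynomials in noncommuting letters.

\begin{theo}\label{reutenauer}
If $X$ is a finite maximal code over $\mathcal A$, then there are $P,S\in\Z\langle\mathcal A\rangle$ such that
\[
\sum_{x\in X}x-1=P\Big(\sum_{c\in\mathcal A}c-1\Big)S.
\]
\end{theo}

From now on, $L\oplus R=\Z_n$ and $H=H(L,R)$. Put
\[
L^\sharp(t):=\frac{L(t)}{\gcd(L(t),t^n-1)},\qquad
R^\sharp(t):=\frac{R(t)}{\gcd(R(t),t^n-1)}.
\]
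Shifts can be detected by divisibility.

\begin{lem}\label{sharp}
The factor $R$ has a shift if and only if some nonzero multiple of $L^\sharp$ is supported on $H$. The same holds with $L$ and $R$ exchanged.
\end{lem}

\proof
Let $g=\gcd(L(t),t^n-1)$ and $h=(1-t^n)/g$. The equation $ZL=(1-t^n)Q$ is equivalent to $ZL^\sharp=hQ$. Since $L^\sharp$ and $h$ are coprime, a given polynomial $Q$ admits a polynomial solution $Z$ exactly when $L^\sharp\mid Q$. Moreover, $Z\ne0$ exactly when $Q\ne0$.
\eproof

\medskip

Call a word over $\{a,b\}$ \emph{regular} if it has no factor $ba^mb$ with $m\in H$. The powers of $a$ at its two ends are unrestricted. Every factor of a regular word is regular.

\begin{lem}\label{no-room}
The set $Y=Y(L,R)$ is a code. If $X$ is a code containing $Y$, then every regular word of $X$ belongs to $Y$.
\end{lem}

\proof
Each $m\in\N\setminus H$ has a unique representation
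\begin{equation}\label{split}
m=r+kn+l,\qquad r\in R,\quad k\in\N,\quad l\in L.
\end{equation}
In a product of words of $Y$, the cuts between consecutive letters $b$ are therefore determined. The cuts before the first $b$ and after the last $b$ are determined by division by $n$. Hence $Y$ is a code.

Let $x\in X$ be regular. If $x$ is a power of $a$, then it commutes with $a^n\in X$, so $x=a^n$. Otherwise, take $y=a^lba^r\in Y$ and consider
\[
w=y\,a^n\,x\,a^n\,y.
\]
All holes are smaller than $n$, so $w$ is regular. It begins with $a^lb$ and ends with $ba^r$. Applying \eqref{split} between each two consecutive letters $b$ writes $w$ as a product of words of $Y$. As $X$ is a code, this product coincides with the displayed one. Thus $x\in Y$.
\eproof

\medskip

Let $\Lambda$ be the quotient of $\Q\langle a,b\rangle$ by the ideal spanned by the words that are not regular. The regular words form a basis of $\Lambda$. We use the following notation.\\
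$\bullet$ $F[w]$ is the coefficient of the regular word $w$ in $F$. For $f\in\Q[t]$, we write $f[m]$ for the coefficient of $t^m$.\\
$\bullet$ The \emph{degree} of a word is its number of letters $b$, and $F_k$ is the part of $F$ of degree $k$. In particular, $F_0\in\Q[a]$.\\
$\bullet$ $\widehat\Lambda$ is the ring of formal series in the regular words. A series with nonzero constant term is invertible in $\widehat\Lambda$.\\
$\bullet$ For $F\in\Lambda$ and a regular word $u$, set
\[
\varphi_F(u):=\sum_{z\ \text{prefix of}\ uaaa\cdots}F[z],\qquad
\psi_F(u):=\sum_{z\ \text{suffix of}\ \cdots aaau}F[z].
\]
Both sums include the empty word and have finitely many nonzero terms.

\medskip

The next proposition collects the facts from which the main results follow.

\begin{prop}\label{three}
\begin{itemize}
\item[(i)] Suppose that $Y(L,R)$ has a finite completion. Then there are $\lambda,\rho\in\Q[t]$ with
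\begin{equation}\label{lambda-rho}
L^\sharp\mid\lambda,\quad R^\sharp\mid\rho,\quad \lambda(1)=\rho(1)=1,\quad \lambda\rho=1-(1-t)H(t),
\end{equation}
and $P,S\in\Lambda$ with $P_0=S_0=1$, such that
\begin{equation}\label{reduced}
a-1+\lambda(a)\,b\,\rho(a)=P\,(a+b-1)\,S\quad\text{in }\Lambda.
\end{equation}
\item[(ii)] For $\lambda,\rho,P,S$ as in {\rm(i)}, put
\[
V:=\frac{1-\lambda}{1-t}\in\Q[t],\qquad F:=S\,(1-V(a)b).
\]
Then $S$ is invertible in $\Lambda$, and $\varphi_F(u)=1$ for every regular word $u$.
\item[(iii)] The pair \eqref{example} is a rigid factorization of $\Z_{72}$.
\end{itemize}
\end{prop}

\section{Proof of the main theorems}\label{section3}

Throughout this section we assume Proposition \ref{three}. We first determine the highest part of $S$.

\begin{lem}\label{top}
Let $\lambda,\rho,S$ be as in Proposition \ref{three}\,{\rm(i)}. Assume that $H\ne\emptyset$ and that {\rm(C1)} holds. Then $S$ has degree $s\ge1$. For each regular word $w$ of degree $s$ ending in $b$, the polynomial
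\[
\rho_w(t):=\sum_{j\ge0}S[wa^j]\,t^j
\]
is a scalar multiple of $\rho$.
\end{lem}

\proof
Suppose that $s=0$, so that $S=1$ and $F=1-V(a)b$. Proposition \ref{three}\,(ii) gives
\[
1=\varphi_F(a^mb)=1-V[m]\qquad\text{for all } m\ge0.
\]
Thus $V=0$ and $\lambda=1$. Then $\lambda$ divides $t^m$ for any hole $m$, contrary to (C1). Hence $s\ge1$.

\smallskip

Fix $w$ as in the statement and $m\in\N\setminus H$. The word $wa^mb$ is regular. The sums $\varphi_F(w)$ and $\varphi_F(wa^mb)$ share the terms indexed by the prefixes of $wa^m$. We compute their other terms.

Every word of $SV(a)b$ ends in $b$. Therefore $F[wa^j]=\rho_w[j]$ for $j>m$. Since $S$ has no word of degree $s+1$, we also have
\[
F[wa^mb]=-(\rho_wV)[m],\qquad F[wa^mba^j]=0\quad(j\ge1).
\]
Both sums equal $1$, and subtracting them yields
\[
\sum_{j>m}\rho_w[j]+(\rho_wV)[m]=0\qquad\text{for all } m\in\N\setminus H.
\]
In other words, the polynomial
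\begin{equation}\label{on-H}
\frac{\rho_w(1)-\rho_w}{1-t}+\rho_wV=\frac{\rho_w(1)-\lambda\rho_w}{1-t}
\end{equation}
is supported on $H$. By \eqref{lambda-rho}, so is $(1-\lambda\rho)/(1-t)=H(t)$. Subtracting $\rho_w(1)H(t)$ from \eqref{on-H}, we find that
\[
\lambda\cdot\frac{\rho_w(1)\rho-\rho_w}{1-t}
\]
is supported on $H$. The fraction is a polynomial, because $\rho(1)=1$. Condition (C1) now gives $\rho_w=\rho_w(1)\rho$.
\eproof

\medskip

\noindent\emph{Proof of Theorem \ref{main-1}.}
Suppose that $(L,R)$ is rigid and that $Y(L,R)$ has a finite completion. Take $\lambda,\rho,P,S$ from Proposition \ref{three}\,(i). Since $L^\sharp\mid\lambda$ and $R^\sharp\mid\rho$, Lemma \ref{sharp} shows that (C1) and (C2) hold.

By Lemma \ref{top}, $S$ has degree $s\ge1$, and there is a regular word $w$ of degree $s$, ending in $b$, with $\rho_w=c\rho$ and $c\ne0$.

By Proposition \ref{three}\,(ii), $N:=S^{-1}$ lies in $\Lambda$. From $S_0=1$ we get $N_0=1$, and $N\ne1$ because $S\ne1$. So $N$ has degree $d\ge1$. Choose a regular word $w'$ of degree $d$, beginning with $b$, such that
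\[
\gamma(t):=\sum_{i\ge0}N[a^iw']\,t^i\ne0.
\]

For $m\in\N\setminus H$, the word $wa^mw'$ is regular and has degree $s+d$. Only $S_sN_d$ contributes to its coefficient in $SN=1$. Consequently,
\[
0=(SN)[wa^mw']=\sum_{j+i=m}S[wa^j]\,N[a^iw']=c\,(\rho\gamma)[m].
\]
Thus $\rho\gamma$ is a nonzero multiple of $\rho$ supported on $H$. This contradicts (C2).
\eproof

\medskip

\noindent\emph{Proof of Theorem \ref{main-2}.}
The first assertion follows from Theorem \ref{main-1} and Proposition \ref{three}\,(iii). For $n<72$, every factorization is of Haj\'os type \cite{Sands57}, so Lam's theorem \cite{Lam} supplies a finite completion.

\smallskip

It remains to treat $n=72k$. With $(L,R)$ as in \eqref{example} and $K=\{0,1,\ldots,k-1\}$, set
\[
\widetilde L:=kL,\qquad \widetilde R:=kR+K.
\]
These sets form a factorization of $\Z_{72k}$, whose set of holes is $\widetilde H=kH+K$. We have $\widetilde L(t)=L(t^k)$ and $\widetilde R(t)=R(t^k)K(t)$. The polynomial $K(t)$ divides $t^{72k}-1$, and it is coprime to $R(t^k)$ because $R(1)\ne0$. It follows that
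\[
\widetilde L^\sharp(t)=L^\sharp(t^k),\qquad \widetilde R^\sharp(t)=R^\sharp(t^k).
\]

Any polynomial $Q$ can be written uniquely as $\sum_{e\in K}t^eQ_e(t^k)$. If $Q$ is supported on $\widetilde H$ and divisible by $L^\sharp(t^k)$, then each $Q_e$ is supported on $H$ and divisible by $L^\sharp$. By Lemma \ref{sharp} and the rigidity of $(L,R)$, every $Q_e$ vanishes. The same argument applies to $R^\sharp$. Hence $(\widetilde L,\widetilde R)$ is rigid, and Theorem \ref{main-1} applies.
\eproof

\section{Proof of Proposition \ref{three} $(\rm i)$}\label{section4}

Apply Theorem \ref{reutenauer} to a finite completion of $Y(L,R)$. Set all letters other than $a$ and $b$ equal to zero, and pass to $\Lambda$. By Lemma \ref{no-room}, we obtain $\widetilde P,\widetilde S\in\Lambda$ such that
\begin{equation}\label{in-Lambda}
a^n-1+L(a)\,b\,R(a)=\widetilde P\,(a+b-1)\,\widetilde S.
\end{equation}
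Write $\widetilde P_0=D(a)$ and $\widetilde S_0=E(a)$. The part of degree zero of \eqref{in-Lambda} says that
\begin{equation}\label{DE}
D(t)E(t)=1+t+\cdots+t^{n-1}.
\end{equation}
Multiplying $\widetilde P$ and $\widetilde S$ by reciprocal constants, we may arrange that $D(1)=|L|$ and $E(1)=|R|$.

\smallskip

For $k\ge1$, the part of $\Lambda$ of degree $k$ is the direct sum of the spaces $\Q[a]\,\omega\,\Q[a]$, where $\omega$ ranges over the regular words of degree $k$ that begin and end with $b$. Identify each summand with $\Q[x,y]$ by sending $a^i\omega a^j$ to $x^iy^j$. Left and right multiplication by $a$ then become multiplication by $x$ and $y$.

\smallskip

First, we divide the left side of \eqref{in-Lambda}. In degree one, that equation reads
\[
L(x)R(y)=D(x)E(y)+\widetilde P_1(x,y)(y-1)E(y)+D(x)(x-1)\widetilde S_1(x,y).
\]
Taking $y=1$ shows that $D$ divides $L(t)$, and taking $x=1$ shows that $E$ divides $R(t)$. Define
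\[
\lambda:=L(t)/D(t),\qquad \rho:=R(t)/E(t).
\]
Then $\lambda(1)=\rho(1)=1$. Since $D$ divides $\gcd(L(t),t^n-1)$, we have $L^\sharp\mid\lambda$, and likewise $R^\sharp\mid\rho$. Dividing \eqref{holes} by \eqref{DE} gives the last relation in \eqref{lambda-rho}. The left side of \eqref{in-Lambda} now equals
\begin{equation}\label{left-side}
D(a)\,\big(a-1+\lambda(a)\,b\,\rho(a)\big)\,E(a).
\end{equation}

\smallskip

Next, we divide the right side. We prove by induction on $k$ that $\widetilde P_k\in D(a)\Lambda$. This holds for $k=0$. Let $k\ge1$, and consider the part of degree $k$ of the right side of \eqref{in-Lambda}. It consists of $\widetilde P_k(a-1)E(a)$ and of products whose left factor is some $\widetilde P_i$ with $i<k$. By the induction hypothesis and \eqref{left-side},
\[
\widetilde P_k\,(a-1)E(a)\in D(a)\Lambda.
\]
The polynomials $D(x)$ and $(y-1)E(y)$ are coprime in $\Q[x,y]$. Applying this in each summand, we obtain $\widetilde P_k\in D(a)\Lambda$.

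Thus $\widetilde P=D(a)P$ with $P\in\Lambda$ and $P_0=1$. The symmetric argument gives $\widetilde S=SE(a)$ with $S\in\Lambda$ and $S_0=1$. Multiplication by $D(a)$ on the left and by $E(a)$ on the right is injective on $\Lambda$, by the same direct sum decomposition. Cancelling these factors in \eqref{in-Lambda} proves \eqref{reduced}.
\eproof

\section{Proof of Proposition \ref{three} $(\rm ii)$}\label{section5}

In this section we compute in $\widehat\Lambda$, and we write $\lambda$, $\rho$, $V$ and $U:=(1-\rho)/(1-t)$ for their values at $a$. Put
\[
a^*:=(1-a)^{-1},\qquad \Sigma:=(1-a-b)^{-1},\qquad W:=\sum_{k\ge0}(ba^*)^kb.
\]
Then $\Sigma$ is the sum of all regular words, and $W$ is the sum of those that begin and end with $b$. In particular,
\begin{equation}\label{W}
\Sigma=a^*+a^*Wa^*,\quad Wa^*=b\Sigma,\quad a^*W=\Sigma b,\quad W=b+b\Sigma b.
\end{equation}

\begin{lem}\label{inverse}
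The series $\Gamma:=(1-a-\lambda b\rho)^{-1}$ satisfies
\begin{equation}\label{Gamma}
\Gamma=(1-Vb)\,\Sigma\,(1-bU)+VbU.
\end{equation}
\end{lem}

\proof
By \eqref{lambda-rho}, $\rho a^*\lambda=a^*-H(a)$. Since $bH(a)b=0$ in $\Lambda$, we have $b\rho a^*\lambda b=ba^*b$. Therefore
\[
\Gamma=\sum_{k\ge0}(a^*\lambda b\rho)^ka^*=a^*+a^*\lambda\,W\,\rho a^*=a^*+(a^*-V)\,W\,(a^*-U).
\]
Expanding and using \eqref{W}, we get
\[
\Gamma=\Sigma-Vb\Sigma-\Sigma bU+V(b+b\Sigma b)U,
\]
which is \eqref{Gamma}.
\eproof

\medskip

\noindent\emph{Proof of Proposition \ref{three} (ii).}
The elements $P$ and $S$ have constant term $1$, so they are invertible in $\widehat\Lambda$. Inverting \eqref{reduced} gives $\Gamma=S^{-1}\Sigma P^{-1}$, that is,
\begin{equation}\label{two}
\Sigma=S\,\Gamma P\qquad\text{and}\qquad S^{-1}=\Gamma P\,(1-a-b).
\end{equation}
Recall that $F=S(1-Vb)$, and set $G:=(1-bU)P\in\Lambda$. By \eqref{Gamma} and \eqref{two},
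\begin{equation}\label{FSG}
\Sigma=F\,\Sigma\,G+SVbUP.
\end{equation}

\smallskip

We first evaluate $\varphi_F$ and $\psi_G$. Let $u$ and $v$ be regular words. For large $M$, the word $w=ua^Mv$ is regular and does not occur in the polynomial $SVbUP$. Furthermore, a prefix of $w$ occurring in $F$ cannot overlap a suffix of $w$ occurring in $G$. Comparing the coefficients of $w$ in \eqref{FSG} therefore yields
\[
1=\varphi_F(u)\,\psi_G(v).
\]
Since $F_0=G_0=1$, both $\varphi_F$ and $\psi_G$ take the value $1$ at the empty word. Taking $v$ empty, and then $u$ empty, we obtain
\begin{equation}\label{ones}
\varphi_F(u)=\psi_G(v)=1\qquad\text{for all regular } u,v.
\end{equation}

\smallskip

It remains to show that $S^{-1}\in\Lambda$. If a regular word $v$ is longer than every word occurring in $G$, then
\[
(\Sigma G)[v]=\sum_{z\ \text{suffix of}\ v}G[z]=\psi_G(v)=1.
\]
Hence $\Sigma G=\Sigma+Q$ for some $Q\in\Lambda$. By \eqref{Gamma} and \eqref{two},
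\begin{align*}
S^{-1}&=(1-Vb)\,\Sigma G\,(1-a-b)+VbUP\,(1-a-b)\\
&=(1-Vb)\big(1+Q(1-a-b)\big)+VbUP\,(1-a-b).
\end{align*}
The last expression is a finite sum of words, so it belongs to $\Lambda$.
\eproof

\section{Proof of Proposition \ref{three} $(\rm iii)$}\label{section6}

In this section, $n=72$ and $(L,R)$ is the pair \eqref{example}. We have
\begin{equation}\label{structure}
\begin{aligned}
L&\equiv\{0,18\}+\{0,8,16\}-8\pmod{72},\\
R&=\big(\{0,6,12\}+\{0,36\}\big)\cup\big(\{1,5\}+\{0,24,48\}\big).
\end{aligned}
\end{equation}
Thus $R$ arises from the standard complement $\{0,1\}+12\Z_{72}$ by two moves. The $36$-periodic part $\{24,60\}$ is translated by $18$, and the $24$-periodic part $\{13,37,61\}$ is translated by $-8$.

\begin{lem}\label{data}
We have $L\oplus R=\Z_{72}$ and
\begin{equation}\label{H}
H=\{2,3,4,7,17,21,28,34,40,41,45\}.
\end{equation}
Moreover, $L^\sharp(t)=\mu(t^2)$, where
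\[
\mu(t)=1-t+t^2+t^5-t^6+t^7-t^8-t^{11}+t^{12}-t^{13}+t^{15}-t^{16}+t^{17},
\]
and
\[
R^\sharp(t)=1-t^4+t^5-t^6+t^8-t^9+t^{10}-t^{11}+t^{12}.
\]
\end{lem}

\proof
By \eqref{structure}, $\Div(L)=\{2,8,18,72\}$. The even elements of $R$ have division set contained in $\{6,12,24,36,72\}$. The odd elements have division set contained in $\{4,24,72\}$, and all other differences in $R$ are odd. Since $|L||R|=72$, Theorem \ref{sands} gives $L\oplus R=\Z_{72}$.

A sum $l+r$ is at least $72$ exactly when $l=64$ and $r\ge12$, or $l=26$ and $r\ge48$. This gives \eqref{H}.

\smallskip

Modulo $t^{72}-1$, the polynomial $L(t)$ equals $t^{64}(1+t^{18})(1+t^8+t^{16})$. Hence
\[
D:=\gcd(L(t),t^{72}-1)=\Phi_3\Phi_4\Phi_6\Phi_{12}\Phi_{24}\Phi_{36}.
\]
Explicitly, $D(t)=D_0(t^2)$ with
\[
D_0(t)=1+t-t^3+t^5+t^6+t^9+t^{10}-t^{12}+t^{14}+t^{15}.
\]
Multiplying out gives $D_0\mu=1+t^4+t^5+t^9+t^{13}+t^{32}$. Therefore $L(t)=D(t)\mu(t^2)$, as claimed.

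\smallskip

By \eqref{structure},
\begin{align}
R(t)&=(1+t^6+t^{12})(1+t^{36})+t(1+t^4)(1+t^{24}+t^{48})\label{R-sum}\\
&=\Phi_8\Phi_9\Phi_{18}\Phi_{72}\,(\Phi_{24}+t\Phi_{36}).\notag
\end{align}
At a root of unity of order $3,4,6,12,24,36$, the absolute values of the two summands in \eqref{R-sum} are, respectively,
\[
(6,3),\quad(2,6),\quad(6,3),\quad(2,3),\quad(0,3\sqrt3),\quad(4,0).
\]
They differ in each case, so $R(t)$ is coprime to $D$. Also $R(1)\ne0$ and $R(-1)=0$. It follows that $\gcd(R(t),t^{72}-1)=\Phi_2\Phi_8\Phi_9\Phi_{18}\Phi_{72}$, and
\begin{equation}\label{sparse}
(1+t)R^\sharp(t)=\Phi_{24}+t\Phi_{36}=1+t-t^4-t^7+t^8+t^{13}.
\end{equation}
Division by $1+t$ gives the stated formula for $R^\sharp$.
\eproof

\begin{lem}\label{no-R}
No nonzero multiple of $L^\sharp$ is supported on $H$.
\end{lem}

\proof
Since $L^\sharp(t)=\mu(t^2)$, the even and odd parts of a multiple of $L^\sharp$ are again multiples of $L^\sharp$. Divide these parts by $t^2$ and $t^3$, respectively, and replace $t^2$ by $t$. By \eqref{H}, it suffices to exclude a nonzero multiple $g\mu$ supported on
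\[
H_1=\{0,1,13,16,19\}\qquad\text{or}\qquad H_2=\{0,2,7,9,19,21\}.
\]
As $\deg\mu=17$, we may write $g=g_0+g_1t+\cdots+g_4t^4$. The coefficients of $t,t^3,t^4,t^5,t^6$ in $g\mu$ are, in order,
\begin{gather*}
g_1-g_0,\qquad g_1-g_2+g_3,\qquad g_2-g_3+g_4,\\
g_0+g_3-g_4,\qquad g_1-g_0+g_4.
\end{gather*}

\noindent\textbf{Case $H_1$.} Here $\deg g\le2$, so $g_3=g_4=0$. The coefficients of $t^4$, $t^3$ and $t^5$ vanish, which gives $g_2=g_1=g_0=0$.

\smallskip

\noindent\textbf{Case $H_2$.} All five coefficients vanish. The first and the last give $g_1=g_0$ and $g_4=0$. The third gives $g_2=g_3$, and then the second gives $g_1=0$. Finally, the fourth gives $g_3=0$. Thus $g=0$.
\eproof

\begin{lem}\label{no-L}
No nonzero multiple of $R^\sharp$ is supported on $H$.
\end{lem}

\proof
Suppose that such a multiple exists. Divide it by $t^2$, and scale it to have integer coefficients with greatest common divisor $1$. Since $R^\sharp$ is monic, the quotient by $R^\sharp$ has integer coefficients too. Reducing modulo $3$, we get a nonzero multiple of $R^\sharp$ in $\mathbb F_3[t]$ of the form
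\begin{align*}
Q={}&c_0+c_1t+c_2t^2+c_5t^5\\
&+x_1t^{15}+x_2t^{19}+x_3t^{26}+x_4t^{32}+x_5t^{38}+x_6t^{39}+x_7t^{43}.
\end{align*}
The table below lists the remainders of the last seven monomials on division by $R^\sharp$ over $\mathbb F_3$. It is obtained by repeated multiplication by $t$, and \eqref{sparse} shortens the computation.
\[
\begin{array}{c|rrrrrrrrrrrr}
 &1&t&t^2&t^3&t^4&t^5&t^6&t^7&t^8&t^9&t^{10}&t^{11}\\ \hline
t^{15}& 0& 0&-1&-1& 0& 0& 1& 0& 0& 1&-1& 0\\
t^{19}&-1& 0& 1& 0& 1&-1&-1& 0& 1& 1& 1& 0\\
t^{26}& 0& 1&-1& 1& 1& 1&-1&-1& 1& 0&-1&-1\\
t^{32}& 1& 0&-1& 1& 1&-1& 0&-1& 0& 0& 0& 1\\
t^{38}&-1& 1& 0& 0& 0& 0& 0&-1&-1& 0&-1&-1\\
t^{39}& 1&-1& 1& 0&-1& 1&-1& 0& 0& 1& 1& 1\\
t^{43}&-1& 1& 1&-1&-1& 0&-1& 1&-1& 1& 1& 0
\end{array}
\]
The remainder of $Q$ is zero. The columns $t^3,t^7,t^4,t^9,t^8,t^6,t^{11}$ do not involve $c_0,c_1,c_2,c_5$, and they give, in this order,
\begin{align*}
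x_3+x_4-x_7&=x_1, & x_3+x_4+x_5-x_7&=0,\\
x_2+x_3+x_4-x_7&=x_6, & x_1+x_2+x_6+x_7&=0,\\
x_2+x_3-x_5-x_7&=0, & x_1-x_2-x_3-x_6-x_7&=0,\\
x_4-x_3-x_5+x_6&=0.
\end{align*}
Over $\mathbb F_3$, the first four equations imply $x_5=-x_1$ and $x_6=x_7=x_1+x_2$. The fifth then gives $x_3=0$, and the sixth gives $x_1=0$. Now the first equation gives $x_4=x_2$, and the last becomes $2x_2=0$.

Hence all the $x_i$ vanish. Then $\deg Q\le5<\deg R^\sharp$, so $Q=0$, a contradiction.
\eproof

\medskip

\noindent\emph{Proof of Proposition \ref{three} (iii).}
By Lemma \ref{data}, $(L,R)$ is a factorization of $\Z_{72}$ with $H\ne\emptyset$. By Lemmas \ref{sharp}, \ref{no-R} and \ref{no-L}, neither factor has a shift. So the pair is rigid.
\eproof

\end{document}
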